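# A short proof of the smooth transition in coalitional manipulation, with a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Mossel, Procaccia and Rácz concerns the probability that $c\sqrt n$ voters can sway a random $n$-voter election under a generalized scoring rule. It says that this probability has a limit which is continuously differentiable in $c$, with bounded derivative. We give a short proof using the central limit theorem, linear algebra and one change of variables. The proof also shows that the limit is real-analytic and bounds its derivative explicitly. One clause of the published statement needs correcting: in general, the limit exists only along residue classes of $n$. We show that this correction is necessary for Copeland's rule with four candidates.

## 1. Introduction

### Setting

Fix $m\ge2$ candidates and put $d=m!$. The coordinates of $\mathbb R^d$ are indexed by the rankings $\sigma$ of the candidates. The *histogram* $x\in\mathbb Z_{\ge0}^d$ of a profile counts the votes of each type. We write $s(x)=\sum_\sigma x_\sigma$, $t^+=\max(t,0)$, and $|\cdot|$ for the Euclidean norm.

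A *generalized scoring rule* [3] assigns a real vector $f(\sigma)$ to each ranking. The winner is a function of the weak order of the coordinates of $\sum_\sigma x_\sigma f(\sigma)$. Differences of these coordinates are linear forms in $x$. So the winner is $F(x)$, where

$$F:\mathbb R^d\to\{1,\dots,m\}\quad\text{depends only on the signs of $L$ nonzero linear forms.}$$

This is all we use about the rule. The coefficients of the forms need not be rational.

As in [1], we assume that for some $\delta,\varepsilon>0$:

* **(A)** The $n$ votes are i.i.d. with law $p$, and $p_\sigma\ge\delta$ for all $\sigma$.
* **(B)** Each candidate wins with probability at least $\varepsilon$, for every $n$. (Theorem 1 needs this only for large $n$.)

For $c>0$, coalitions have size $k=\min(n,\lfloor c\sqrt n\rfloor)$. We study the probabilities of four events.

| | can change the winner | can elect any candidate |
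|---|---|---|
| some coalition | $\overline q_n(c)$ | $\underline q_n(c)$ |
| a fixed coalition | $\overline r_n(c)$ | $\underline r_n(c)$ |

In $\underline q_n$ one may require a single coalition, or allow the coalition to depend on the candidate. We cover both readings. Clearly $\underline q_n\le\overline q_n$ and $\underline r_n\le\overline r_n$.

### Previous results

Procaccia and Rosenschein [2] identified $\sqrt n$ as the critical coalition size for positional scoring rules, and Xia and Conitzer [3] did so for generalized scoring rules. Pritchard and Wilson [5] analysed the asymptotic minimum manipulating coalition size for positional rules with uniform votes. Walsh [4] observed a smooth transition experimentally for veto and single transferable vote (STV).

The general smoothness result is the main theorem of Mossel, Procaccia and Rácz [1, Theorem 1.2]. For a generalized scoring rule satisfying (A) and (B), it asserts:

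1. The four probabilities have limits as $n\to\infty$.
2. The limit of $\overline q_n(c)$ is at most $Kc$, where $K$ depends only on the rule and $\delta$.
3. For $0<c<\infty$, all four limits lie strictly between $0$ and $1$ and are continuously differentiable with bounded derivative.

We know of no proof other than the one in [1]. Xia [6, 7] obtained order-of-magnitude results in more general models, but these do not give differentiability in $c$.

### Results

Call $F$ *regular* if every $x\in\mathbb R^d$ is a limit of points that have winner $F(x)$ and at which none of the $L$ forms vanishes. In other words, the winner at a tie also wins after some arbitrarily small perturbation that breaks the tie. (Compare the perturbation approach to ties in [10].)

**Theorem 1.** *For every generalized scoring rule satisfying (A) and (B), there is an integer $M\ge1$ with the following property. Let $P_n$ be any of $\overline q_n,\underline q_n,\overline r_n,\underline r_n$, and let $n\to\infty$ in any residue class modulo $M$. Then, for all $c>0$:*

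1. *$P_n(c)$ converges to a limit $P(c)$.*
2. *$P(c)\le Kc$, where $K=2L/\sqrt\delta$.*
3. *$0<P(c)<1$, the function $P$ is real-analytic on $(0,\infty)$, and $0\le P'(c)\le(d-1)K$.*

*If $F$ is regular, one can take $M=1$.*

In particular, whenever a limit over all $n$ exists, it has every property claimed in [1], with no additional hypothesis. We do not prove assertion 1 of [1] as printed, because it is false.

**Proposition 2.** *Copeland's rule with four candidates, lexicographic tie-breaking and uniform votes satisfies (A) and (B). Yet $\underline q_n(c)$ and $\underline r_n(c)$ diverge for every $c>0$. For a variant of this rule, the same holds for $\overline q_n(c)$ and $\overline r_n(c)$.*

Section 3 proves this and gives an exact criterion for convergence over all $n$. It also checks that positional scoring rules, STV and Kemeny's rule are regular.

### What is simpler

We keep three ideas from [1]: the Gaussian rescaling, the homogeneity of the limiting cost of manipulation, and a union bound over slabs. The rest changes as follows.

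* The proof in [1] converts the rule into a hyperplane rule using Kemperman's theorem on partitions into convex cones. We read the linear forms directly from the definition. (This description of the rules is also used in [7].)
* One exact formula for finite $n$ covers all four probabilities. It replaces the estimates on neighbourhoods of the boundary and the separate treatments of $q$ and $r$.
* A one-line variance bound replaces the argument through Weyl's eigenvalue inequalities.
* One substitution gives both analyticity and $P'(c)\le(d-1)P(c)/c$. The derivative bound is then an immediate consequence of part 2.

The proof also supplies two steps that are not carried out in [1]. There, the convergence is asserted without details. Differentiability is inferred from the continuous growth of a family of sets, which by itself does not imply it.

## 2. Proof of Theorem 1

A *cone* is a set invariant under multiplication by positive scalars. A function $T$ is *homogeneous* if $T(tz)=tT(z)$ for all $t>0$. Smoothness will come from the following lemma. Its substitution is standard in the study of Gaussian measures of dilated sets; see [9] for that subject.

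**Lemma 3.** *Let $Z$ be a centred nondegenerate Gaussian vector in a $D$-dimensional space, and let $T\ge0$ be continuous and homogeneous. Then $P(c)=\Pr(T(Z)\le c)$ is real-analytic on $(0,\infty)$, and $0\le P'(c)\le DP(c)/c$.*

*Proof.* Choose linear coordinates in which $Z$ is standard. Substituting $z=cx$ gives

$$P(c)=c^Dh(c^2),\qquad h(t)=(2\pi)^{-D/2}\int_{\{T\le1\}}e^{-t|x|^2/2}\,dx .$$

The integral converges locally uniformly for $\operatorname{Re}t>0$, so $h$ is analytic. Since $P$ is nondecreasing and $h$ is nonincreasing,

$$0\le P'(c)\le Dc^{D-1}h(c^2)=DP(c)/c.\qquad\blacksquare$$

We now show that each limit has this form.

### Step 1. An exact formula

Put

$$H=\{z\in\mathbb R^d:s(z)=0\},\qquad \hat x=\frac{x-s(x)p}{\sqrt n}\in H .$$

A coalition can always keep the sincere winner. So it can change the winner exactly when it can produce two different winners. Each of our events therefore says that some $n$-vote histograms $y^1,\dots,y^j$ with distinct winners can all be reached. Here $j=2$ for $\overline q_n,\overline r_n$, and $j=m$ for $\underline q_n,\underline r_n$.

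A coalition can reach $y$ exactly when the histogram of the other voters is at most $y$ in every coordinate. It follows that $y^1,\dots,y^j$ can all be reached exactly when

$$\kappa(\hat X-\hat y^1,\dots,\hat X-\hat y^j)\le k/\sqrt n,$$

where $X$ and $\kappa:H^j\to[0,\infty)$ are as follows.

* *A fixed coalition.* Let $X$ be the histogram of the other $n-k$ voters. Since $\hat X-\hat y=(X-y+kp)/\sqrt n$, take $\kappa(v)=\max_{i,\sigma}(v^i_\sigma)^+/p_\sigma$.
* *One freely chosen coalition.* Let $X$ be the histogram of all voters. It is necessary and sufficient that the coalition contain at least $\max_i(X_\sigma-y^i_\sigma)^+$ voters of each type $\sigma$. Take $\kappa(v)=\sum_\sigma\max_i(v^i_\sigma)^+$.
* *A separate coalition for each target.* With $X$ again the full histogram, take $\kappa(v)=\max_i\sum_\sigma(v^i_\sigma)^+$.

Each $\kappa$ is Lipschitz and homogeneous. Each is at least the third, which equals $\frac12\max_i\|v^i\|_1$ on $H^j$. Hence

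$$\kappa(v)\ge\tfrac12\max_i|v^i|. \tag{1}$$

We use no other properties of $\kappa$. In all cases,

$$P_n(c)=\Pr\big(T_n(\hat X)\le k/\sqrt n\big),\qquad T_n(z)=\min\kappa(z-\hat y^1,\dots,z-\hat y^j), \tag{2}$$

where the minimum is over $n$-vote histograms with distinct winners.

By the central limit theorem, and since $k/n\to0$, the vector $\hat X$ converges in law to a centred Gaussian vector $Z$ in $H$. For $u\in H$,

$$\operatorname{Var}(u\cdot Z)=\sum_\sigma p_\sigma(u_\sigma-p\cdot u)^2\ge\delta\sum_\sigma(u_\sigma-p\cdot u)^2\ge\delta|u|^2. \tag{3}$$

So $Z$ is nondegenerate on $H$.

### Step 2. The rescaled histograms

Call one of the $L$ forms *critical* if it vanishes at $p$. Since $\mathbb R^d=H\oplus\mathbb Rp$, a critical form is nonzero on $H$. The sign patterns of the critical forms partition $H$ into finitely many cones, which we call *cells*. The *open* cells are those on which no critical form vanishes.

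The other forms have constant signs near $p$. So for $z$ in a bounded subset of $H$ and all sufficiently small $t>0$, we have $F(p+tz)=G(z)$, where $G(z)$ depends only on the cell of $z$. If $s(y)=n$, then $y=n(p+\hat y/\sqrt n)$. Thus, for each $R$ and all large $n$:

$$\text{every $y\in\mathbb Z^d$ with $s(y)=n$ and $|\hat y|\le R$ is a histogram with winner $G(\hat y)$.} \tag{4}$$

Let $\Lambda_n=\{\hat y:y\in\mathbb Z^d,\ s(y)=n\}$. The next lemma identifies the part of each cell that these points fill.

**Lemma 4.** *There is an integer $M\ge1$ such that, as $n\to\infty$ in any given residue class modulo $M$, each cell $C$ contains a possibly empty cone $C^*$ with these properties:*

* *(a) For each $R$ and all large $n$, every point of $\Lambda_n\cap C$ of norm at most $R$ lies in $C^*$.*
* *(b) Every point of $C^*$ is the limit of a sequence $w_n\in\Lambda_n\cap C$.*

*If $C$ is open, then $C^*=C$.*

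*Proof.* Let $U\subseteq\mathbb R^d$ be the common kernel of the critical forms that vanish on $C$. Then $C$ is relatively open in $U\cap H$. Let $\Gamma=U\cap\mathbb Z^d$, and let $V$ be the real span of $\Gamma$. Since $p\in U$,

$$\Lambda_n\cap U=\{\hat y:y\in\Gamma,\ s(y)=n\}.$$

If $p\notin V$, all these points have norm at least $\sqrt n\operatorname{dist}(p,V)$. Take $C^*=\emptyset$.

If $p\in V$, then $s(\Gamma)=g\mathbb Z$ for some integer $g\ge1$. When $g\nmid n$, the set $\Lambda_n\cap U$ is empty, and again we take $C^*=\emptyset$.

Suppose $g\mid n$. Put $\Gamma_0=\Gamma\cap H$ and choose $b\in\Gamma$ with $s(b)=g$. Then $\Gamma=\mathbb Zb\oplus\Gamma_0$, so $\Gamma_0$ spans $V\cap H$. The set $\Lambda_n\cap U$ is a translate of $\Gamma_0/\sqrt n$ lying in $V\cap H$. It therefore comes within $O(n^{-1/2})$ of every point of $V\cap H$. Since $C\cap V$ is relatively open in $V\cap H$, we can take $C^*=C\cap V$.

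Let $M$ be the least common multiple of the finitely many integers $g$. For an open cell, $U=V=\mathbb R^d$ and $g=1$, so $C^*=C$. $\blacksquare$

### Step 3. Convergence

Fix a residue class modulo $M$, and let $A$ be the union of the cones $C^*$. Define

$$T(z)=\inf\big\{\kappa(z-w^1,\dots,z-w^j):\ w^1,\dots,w^j\in A,\ \ G(w^1),\dots,G(w^j)\text{ distinct}\big\}. \tag{5}$$

Some fixed ball contains the rescaled sincere histogram with probability greater than $1-\varepsilon$ for all $n$. By (B), this ball contains a rescaled histogram electing each candidate. By (4) and (a), $G$ takes all $m$ values on $A$, so $T$ is finite.

The function $T$ is homogeneous, because $A$ is a cone and $G$ is invariant under positive scaling. Also, $T$ and all the $T_n$ inherit a common Lipschitz constant from $\kappa$.

Fix $z$. By (b) and (4), $\limsup T_n(z)\le T(z)$. By (1), the minimizers $\hat y^i$ in $T_n(z)$ therefore stay bounded. Then (a) and (4) give $T_n(z)\ge T(z)$ for large $n$. So $T_n\to T$ pointwise, and the common Lipschitz constant makes the convergence uniform on bounded sets.

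Consequently $T_n(\hat X)$ converges in law to $T(Z)$. By Lemma 3, the distribution function of $T(Z)$ is continuous at $c$. Since $k/\sqrt n\to c$, formula (2) gives

$$P_n(c)\to P(c)=\Pr(T(Z)\le c).$$

This proves part 1.

### Step 4. The bounds

Let $u$ range over unit normals in $H$ to the kernels of the critical forms, one for each form. In any tuple allowed in (5), some $w^i$ has $G(w^i)\ne G(z)$. The closed segment from $z$ to this $w^i$ must meet one of the kernels. So (1) gives

$$T(z)\ge\tfrac12\min_u|u\cdot z|. \tag{6}$$

By (3), each $u\cdot Z$ has density at most $(2\pi\delta)^{-1/2}$. Hence

$$P(c)\le\sum_u\Pr(|u\cdot Z|\le2c)\le\frac{4Lc}{\sqrt{2\pi\delta}}\le Kc .$$

This proves part 2.

The open set $\{T<c\}$ contains $0$. The open set $\{T>c\}$ is nonempty by (6). Since $Z$ has a positive density on $H$, we get $0<P(c)<1$. By Lemma 3, $P$ is analytic and

$$0\le P'(c)\le(d-1)P(c)/c\le(d-1)K .$$

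This proves part 3.

Finally, suppose $F$ is regular, and let $w\in H$. Apply regularity at $p+tw$ for a small $t>0$, and scale the approximating points to have coordinate sum $1$. This shows that $w$ is a limit of points $w'$ in open cells with $G(w')=G(w)$. Since $A$ contains all open cells, (5) is unchanged if we replace $A$ by their union. So $T$ does not depend on the residue class, and we can take $M=1$. $\blacksquare$

## 3. When the limit over all $n$ exists

### An exact criterion

In the proof of Lemma 4, the class $0$ modulo $M$ gives the largest cones $C^*$. It therefore gives the smallest function in (5), which we call $T^0$.

Suppose another class gives a function $T$ with $T^0(z)<T(z)$ at some point $z$. By homogeneity, the open set $\{T^0<c<T\}$ is nonempty for every $c>0$. Hence $\Pr(T^0(Z)\le c)>\Pr(T(Z)\le c)$. We conclude:

> If $T$ is the same for all residue classes, then $P_n(c)$ converges for every $c>0$. Otherwise it converges for no $c>0$.

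### Regular rules

In each rule below, ties are broken by a fixed order. The outcome at $x$ is certified by weak linear inequalities between scores, and these inequalities force that outcome whenever they are strict. If some vector $v$ satisfies them strictly, then so does every point sufficiently near $x+tv$, for each $t>0$. To prove regularity it is therefore enough to exhibit $v$.

* *Positional scoring rules with nonconstant weights, including veto.* Fix a position of maximal weight. Take one copy of each ranking that puts the winner there.
* *STV.* Number the candidates in order of elimination, with the winner last. Take $2^i$ votes with candidate $i$ on top. In round $i$, candidate $i$ has fewer than $2^{i+1}$ votes, while each later candidate has at least that many.
* *Kemeny's rule.* Take a single vote equal to the chosen optimal ranking.

### Proof of Proposition 2

Copeland's rule awards one point for each pairwise majority win and half a point for each pairwise tie. We elect the lowest-numbered candidate of maximal score. This rule is among the examples in [1, Appendix B].

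The forms are the six pairwise margins. They all vanish at the uniform law $p$, so $G=F$ on $H$. The margins take arbitrary values on $H$, because swapping two adjacent candidates in one vote changes only their margin. (This is a version of McGarvey's observation [11].)

For every $n$, each candidate wins with positive probability, by unanimity. By the central limit theorem, the probability that a given candidate beats all others has a positive limit. So (B) holds.

For odd $n$, all margins are odd, so $A$ is the union of the open cells. For even $n$, we have $A=H$. Indeed, in Lemma 4 each $U$ is defined by rational equations, so $V=U$. Moreover, $\Gamma$ contains the histogram consisting of a ranking and its reverse, so $g\mid2$.

Choose $z\in H$ at which

* $4$ beats $2$ and $3$,
* $1$ beats $4$, and $3$ beats $1$,
* the pairs $\{1,2\}$ and $\{2,3\}$ are tied.

The scores are $(\frac32,1,\frac32,2)$, so $G(z)=4$. Exactly four open cells have $z$ in their closure, one for each way of resolving the two ties.

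| winner of $\{1,2\}$ | winner of $\{2,3\}$ | scores | elected |
|---|---|---|---|
| 1 | 2 | $(2,1,1,2)$ | 1 |
| 1 | 3 | $(2,0,2,2)$ | 1 |
| 2 | 2 | $(1,2,1,2)$ | 2 |
| 2 | 3 | $(1,1,2,2)$ | 3 |

Every neighbourhood of $z$ thus contains points electing each of the four candidates. But the open cells electing $4$ are at positive distance from $z$. For $j=4$, formulas (5) and (1) give

$$T^{\rm even}(z)=0<T^{\rm odd}(z).$$

By the criterion, $\underline q_n(c)$ (in either reading) and $\underline r_n(c)$ diverge for every $c>0$.

For the variant, elect $4$ whenever some margin is zero, and otherwise use Copeland's rule. The verification of (B) and the sets $A$ are unchanged. Choose $z$ at which $1$ beats everyone and $\{2,3\}$ is tied. Then $G(z)=4$, while every open cell with $z$ in its closure elects $1$. So $T^{\rm even}(z)=0<T^{\rm odd}(z)$ for $j=2$, and $\overline q_n(c)$ and $\overline r_n(c)$ diverge. $\blacksquare$

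Parity is known to affect the probability of tied Copeland elections [8]. Here it matters even though sincere pairwise ties have vanishing probability, because a coalition of size $c\sqrt n$ can create them deliberately. The argument in [1, §§3.2–3.3] misses this by treating every cell as reachable for every $n$.

## 4. Large coalitions

The other theorem of [1], Theorem 1.1, concerns arbitrary anonymous rules, that is, rules that depend only on the histogram. It too follows quickly from the description of reachability in Step 1.

**Proposition 5.** *Let an anonymous rule satisfy (A) and (B), and let $0<\eta<1$. Put $\alpha=\sqrt{\log(d/\varepsilon)}$ and $\beta=\sqrt{\log(d/\eta)}$. If $c\ge1+(\alpha+\beta)/\delta$, then $\underline r_n(c)\ge1-\eta$ for every $n$.*

*Proof.* If $k=n$, the claim follows from (B). Otherwise $k\delta\ge(\alpha+\beta)\sqrt n$.

By Hoeffding's inequality [12], a binomial variable with at most $n$ trials deviates from its mean by more than $t\sqrt n$, in a given direction, with probability at most $e^{-2t^2}$. Since $de^{-2\alpha^2}<\varepsilon$, each candidate $a$ wins at some histogram $y^a$ with $y^a_\sigma\ge np_\sigma-\alpha\sqrt n$ for all $\sigma$. With probability at least $1-de^{-2\beta^2}\ge1-\eta$, the histogram $X$ of the voters outside the coalition satisfies

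$$X_\sigma\le(n-k)p_\sigma+\beta\sqrt n\le np_\sigma-\alpha\sqrt n\le y^a_\sigma\qquad\text{for all }\sigma\text{ and }a.$$

The coalition can then reach every $y^a$. $\blacksquare$

Put $\lambda=\log(2d/\eta)>1$. Our threshold for $c$ is at most $\big(3\lambda+\sqrt{\log(2/\varepsilon)}\big)/\delta$. This is smaller than the constant $(4\lambda/\delta)\big(\sqrt{\log(2m/\eta)}+\sqrt{\log(2/\varepsilon)}\big)$ in [1].

## References

[1] E. Mossel, A. D. Procaccia and M. Z. Rácz. A smooth transition from powerlessness to absolute power. *J. Artificial Intelligence Research* 48 (2013), 923–951. Numbering refers to arXiv:1205.2074.

[2] A. D. Procaccia and J. S. Rosenschein. Average-case tractability of manipulation in voting via the fraction of manipulators. *Proc. AAMAS*, 2007.

[3] L. Xia and V. Conitzer. Generalized scoring rules and the frequency of coalitional manipulability. *Proc. ACM EC*, 2008.

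[4] T. Walsh. Where are the really hard manipulation problems? The phase transition in manipulating the veto rule, arXiv:0905.3720; and An empirical study of the manipulability of single transferable voting, arXiv:1005.5268.

[5] G. Pritchard and M. C. Wilson. Asymptotics of the minimum manipulating coalition size for positional voting rules under IC behaviour. arXiv:math/0702752.

[6] L. Xia. How many vote operations are needed to manipulate a voting system? arXiv:1204.1231.

[7] L. Xia. The impact of a coalition: assessing the likelihood of voter influence in large elections. arXiv:2202.06411.

[8] L. Xia. How likely are large elections tied? arXiv:2011.03791.

[9] R. Latała and K. Oleszkiewicz. Gaussian measures of dilatations of convex symmetric sets. *Ann. Probab.* 27 (1999), 1922–1938.

[10] R. Freeman, M. Brill and V. Conitzer. General tiebreaking schemes for computational social choice. *Proc. AAMAS*, 2015.

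[11] D. C. McGarvey. A theorem on the construction of voting paradoxes. *Econometrica* 21 (1953), 608–610.

[12] W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58 (1963), 13–30.
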